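\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\let\eps=\varepsilon
\def\G{\boldsymbol{G}}
\def\calG{\mathcal{G}}
\def\E{\operatorname{\mathbb{E}}}
\def\Pr{\mathbb{P}}
\def\I{\mathsf{I}}
\def\rk{\operatorname{rk}}

\begin{document}

\title{On the chromatic number of inhomogeneous random graphs:\\ the first moment bound is sharp}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By results of Bollob\'as and \L uczak, the first moment method gives the asymptotics of the chromatic number of a binomial random graph. We extend this principle to all random graphs with independent edges whose probabilities are bounded away from $1$. If $k$ colours are not ruled out by a weighted union bound, then all but $\eps n$ vertices can be coloured with $k$ colours so that only $O_\eps(n)$ edges are monochromatic. This is a version of the fractional Kahn--Kalai theorem in which neither the edge probabilities nor the number of colours are changed. For the stochastic block model we remove the monochromatic edges. We show that the chromatic number is asymptotically the first moment bound for any number of blocks and at any density, provided that the expected degrees inside the blocks tend to infinity. For blocks of bounded size this is false.
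\end{abstract}

\section{Introduction}\label{S:intro}

The problem of finding the chromatic number $\chi(\G)$ of a random graph $\G$ goes back to Erd\H{o}s and R\'enyi~\cite{ER}. For the binomial model $\calG(n,p)$ it was solved asymptotically by Bollob\'as~\cite{Bol} in the dense case and by \L uczak~\cite{Luc} in the sparse case. If $np\to\infty$ and $p$ is bounded away from $1$, then with probability tending to one (\emph{whp}),
\begin{equation}\label{eq:BL}
\chi(\G)=(1+o(1))\frac{n\log\frac1{1-p}}{2\log(np)},\qquad\text{where }\G\sim\calG(n,p).
\end{equation}
The lower bound in \eqref{eq:BL} is a first moment calculation. The substance of the theorem is that this easy bound is correct.

For inhomogeneous models the first moment calculation is more delicate, because the obstruction to a colouring may lie in a part of the graph. Martinsson, Panagiotou, Su and Truji\'c~\cite{MPST} found the right bound, and proved it sharp, for the dense stochastic block model with a fixed number of blocks. They left open the case of parameters depending on $n$. Isaev and Kang~\cite{IK1} allowed edge probabilities down to $n^{-1/4+\eps}$ and a slowly growing number of blocks, which in the dense case is $o(\log n)$. In~\cite{IK2} they passed to several classes of graphons by approximating them with block graphons.

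In all these results the matrix of edge probabilities has few essentially different rows. A colour class is then described by its proportions in the blocks, and classes with prescribed proportions are found by Janson's inequality. With many blocks the resulting formulas cease to be true. For example, take blocks of size about $\log\log n$, with probability $\frac14$ inside the blocks and $\frac12$ between them. The formula of~\cite{IK1} predicts at most the number of colours needed for $\calG(n,\frac14)$, although whp no independent set is larger than $(2+o(1))\log_2n$. The question that survives in general is whether the \emph{best} first moment bound is sharp.

This is a question of Kahn--Kalai type~\cite{KK,Tal}. Building on Alweiss, Lovett, Wu and Zhang~\cite{ALWZ}, Frankston, Kahn, Narayanan and Park~\cite{FKNP} and Park and Pham~\cite{PP} proved that the first moment locates the threshold of every monotone property up to a logarithmic factor; see De Silva and Gao~\cite{DG} for non-uniform probabilities. For colourings this factor multiplies the probabilities of \emph{non-edges}, which are already bounded below, so these theorems give no information even about \eqref{eq:BL}. Sharper relations with the first moment were obtained by Mossel, Niles-Weed, Sohn, Sun and Zadik~\cite{MNSSZ} and by Lee, Pernice, Rajaraman and Zadik~\cite{LPRZ} for a different problem, the recovery of a subgraph planted in $\calG(n,p)$.

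In this paper we show that the first moment bound is sharp for an arbitrary matrix of probabilities bounded away from $1$, once a bounded number of monochromatic edges per vertex is tolerated. This tolerance is necessary in general. It is not needed for block models whose internal degrees tend to infinity. In the dense case this allows $o(n)$ blocks, which is best possible.

The results and the method are presented in Section~\ref{S:results}. Section~\ref{S:planting} proves the main coupling theorem, and Section~\ref{S:chromatic} derives the other statements from it.

\section{Our results and the key ideas}\label{S:results}

We identify graphs on $[n]$ with sets of pairs. Given $P=(p_e)_{e\in\binom{[n]}2}$, the random graph $\G\sim\calG(P)$ contains each pair $e$ independently with probability $p_e$. We always assume that
\begin{equation}\label{eq:standing}
p_e\le p\le 1-c\quad\text{for all }e,
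\end{equation}
where $c\in(0,1)$ is fixed, while $P$ and $p$ may depend on $n$. Logarithms are natural. Put
\[
d:=np,\qquad \Lambda:=\frac{d}{\log d},\qquad q_e:=\log\frac1{1-p_e},\qquad w(F):=\sum_{e\in F}q_e .
\]
Thus $\Pr(\G\cap F=\emptyset)=e^{-w(F)}$ and $p_e\le q_e\le p_e/(1-p_e)\le p_e/c$. By \eqref{eq:BL}, if $d\to\infty$ and all $p_e$ are of order $p$, then $\chi(\G)$ has order $\Lambda$. In that case an error $o(\Lambda)$ amounts to a factor $1+o(1)$.

\subsection{The first moment bound}

Colourings are not assumed to be proper, and a \emph{partial} colouring may leave vertices uncoloured. Let $M(\sigma)$ be the set of pairs whose ends receive the same colour under $\sigma$. For $t\ge0$, let $\chi_t(G)$ be the least $k$ such that some $k$-colouring $\sigma$ of $[n]$ satisfies $|G\cap M(\sigma)|\le tn$. In particular, $\chi_0=\chi$.

The first moment method shows that $\chi_t(\G)>k$ by exhibiting unlikely configurations, one of which must occur in every $k$-colouring. In its general weighted form, it asks for numbers $y_F\ge0$, indexed by sets of pairs, such that
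\begin{equation}\label{eq:cover}
\sum_{F\subseteq M(\sigma)}y_F\ge1\ \text{ for every $k$-colouring }\sigma,
\qquad \sum_Fy_F\,\Pr(|\G\cap F|\le tn)<\tfrac12 .
\end{equation}
We define the \emph{first moment bound} $\chi_t^*=\chi_t^*(P)$ to be the least $k$ for which no such numbers exist. This deterministic quantity is the analogue of Talagrand's fractional expectation threshold~\cite{Tal}. Markov's inequality gives
\begin{equation}\label{eq:easy}
\Pr(\chi_t(\G)<\chi_t^*)<\tfrac12 .
\end{equation}
By linear programming duality, $\chi_t^*$ is also the least $k$ for which some random $k$-colouring $\sigma$ satisfies
\begin{equation}\label{eq:dual}
\Pr(F\subseteq M(\sigma))\le 2\,\Pr(|\G\cap F|\le tn)\qquad\text{for all }F.
\end{equation}

\subsection{Arbitrary edge probabilities}

Our first theorem is a converse to \eqref{eq:easy}. It assumes nothing about $P$ except \eqref{eq:standing}, and it uses no additional colours.

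\begin{thm}\label{T:main}
For every $\eps\in(0,1)$ there is $C=C(c,\eps)$ such that the following holds for all $n$, $P$ and $t\ge0$. With probability at least $1-2e^{-\eps^2n/4}$, all but at most $\eps n$ vertices of $\G\sim\calG(P)$ can be coloured with $\chi_t^*$ colours so that at most $C(t+1)n$ edges are monochromatic.
\end{thm}

A linear number of edges is small on the natural scale of the problem. Indeed, Kang and McDiarmid~\cite{KM} showed that deleting $o(n\log d)$ edges from $\calG(n,p)$ does not affect \eqref{eq:BL}. Colouring the exceptional vertices separately, we obtain an asymptotic formula for every $P$.

\begin{thm}\label{T:general}
For every $\eps\in(0,1)$ there are constants $C$ and $T$, depending only on $c$ and $\eps$, such that the following hold whenever $d\to\infty$.
\begin{itemize}
\item[(a)] For every $t=t(n)\ge0$, whp
\[
\chi_{C(t+1)}(\G)-\eps\Lambda\le\chi_t^*\le\chi_t(\G)+\eps\Lambda .
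\]
\item[(b)] There is a deterministic $t=t(n)\le T$ such that whp $|\chi_t(\G)-\chi_t^*|\le\eps\Lambda$.
\end{itemize}
\end{thm}

\subsection{The stochastic block model}

In the stochastic block model, $[n]$ is partitioned into $m$ blocks of sizes $n_1,\dots,n_m$, and $p_e=p_{ij}$ whenever the ends of $e$ lie in the $i$th and $j$th blocks. All parameters may depend on $n$. Here we determine the ordinary chromatic number.

\begin{thm}\label{T:block}
Let $\G$ come from a stochastic block model with $d\to\infty$. Assume one of the following:
\begin{itemize}
\item[(i)] for every fixed $h$, the blocks with $n_ip_{ii}\le h$ contain $o(n)$ vertices in total;
\item[(ii)] $m=o(\Lambda)$.
\end{itemize}
Then whp
\[
\chi(\G)=\chi_0^*+o(\Lambda).
\]
The same holds with $\chi_t^*$ in place of $\chi_0^*$, for every fixed $t$.
\end{thm}

Conditionally on the sampled points, the graphon model $\calG(n,W_n)$ has the form $\calG(P)$. So Theorem~\ref{T:general} applies, conditionally, to every sequence of graphons $W_n\le1-c$. Theorem~\ref{T:block} applies to block graphons with $o(n/\log n)$ blocks, and with $o(n)$ blocks if also $W_n\ge c$. The corresponding result \cite[Theorem~3.1]{IK2} allows $o(\log n)$ blocks, although in that range its formula is more explicit than ours.

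\subsection{An example}

The next statement shows that one cannot always take $t=0$ in Theorem~\ref{T:general}(b). It also shows that a large constant internal degree is not enough in Theorem~\ref{T:block}(i).

\begin{prop}\label{P:example}
Fix an integer $L\ge3$. For infinitely many $n$ there is a block model with blocks of size $L$, with $p_{ii}=\frac12$ and $p_{ij}\in\{0,\frac12\}$, such that whp $\chi(\G)\ge\chi_0^*+\Omega(n/\log n)$.
\end{prop}

Theorems~\ref{T:main} and~\ref{T:general} are proved in Section~\ref{S:general}, Theorem~\ref{T:block} in Section~\ref{S:block}, and Proposition~\ref{P:example} in Section~\ref{S:example}.

\subsection{Spread colourings}

For a random partial colouring $\sigma$, write $\nu(F):=\Pr(F\subseteq M(\sigma))$. We say that $\sigma$ is \emph{$N$-spread} if
\begin{equation}\label{eq:spread}
\nu(F)\le\exp\Bigl(-w(F)+\sqrt{Nw(F)}\Bigr)\qquad\text{for all }F.
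\end{equation}
This condition is void when $w(F)\le N$, so it follows from the bound $\nu(F)\le e^{N-w(F)}$. It is preserved when vertices are uncoloured or colour classes are split. All our upper bounds come from the following theorem.

\begin{thm}\label{T:core}
There is $C_0=C_0(c)$ with the following property. Let $\sigma$ be an $N$-spread random partial colouring, where $N\ge n$. Let $\delta\in(0,1)$, and let $U$ contain each vertex independently with probability $1-\delta$. Then $\G\sim\calG(P)$, $\sigma$ and $U$ can be coupled so that the graph $H:=\G[U]\cap M(\sigma)$ satisfies
\[
\E|H|\le C_0\delta^{-4}N\qquad\text{and}\qquad\E\log\frac1{\nu(H)}\le C_0\delta^{-4}N .
\]
\end{thm}

The first inequality leads to Theorem~\ref{T:main}. The second forces $H$ to touch only $o(n)$ vertices whenever each large forest is very unlikely to be monochromatic, and this leads to Theorem~\ref{T:block}. As an illustration, Theorem~\ref{T:core} applied to a uniformly random colouring gives the following explicit bound.

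\begin{cor}\label{C:balanced}
If $d\to\infty$, then whp
\[
\chi(\G)\le\frac{\rho}{\log d}+o(\Lambda),\qquad\text{where }\ \rho:=\max_{\emptyset\ne S\subseteq[n]}\frac1{|S|}\sum_{e\subseteq S}q_e .
\]
\end{cor}

This contains the upper bound in \eqref{eq:BL} in its whole range. It is also the analogue for arbitrary matrices of the balanced colouring bound \cite[Theorem~2.1]{IK2}. We prove it in Section~\ref{S:block}.

We now describe the proof of Theorem~\ref{T:core}. We plant $\sigma$ by deleting its monochromatic edges from $\G$, and then draw a second colouring $\sigma'$ from the posterior distribution given the resulting graph. An edge of $\G$ can be monochromatic under $\sigma'$ only if it lies in the \emph{overlap} $M(\sigma)\cap M(\sigma')$. This coupling is taken from the proof of the spread lemma by Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ}, which uses the planting trick of Achlioptas and Coja-Oghlan~\cite{AC}. A coding proof of that lemma was given by Rao~\cite{Rao}.

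Those arguments need a large constant factor of room for each pair, and we have none. Instead we compare the expected weight $Q$ of the overlap with the relative entropy $K$ of the planted graph with respect to $\G$, in both directions.
\begin{itemize}
\item The overlap is a union of cliques, so it is essentially determined by a forest. We encode this forest with the help of independent copies of itself, at a cost which does not depend on the sizes of the colour classes. This is the main new step. It gives $K=O(\sqrt{N(Q+N)})$.
\item After a further $\delta$-fraction of the vertices is discarded, the overlap has weight $O(\delta^{-2}K)$. This is a vertex version of the chain rule argument behind the area theorem of coding theory~\cite{MMU}.
\end{itemize}
Each thinning therefore replaces $Q/N$ by roughly its square root, and the overlap falls to order $N$.

\section{Planting and resampling}\label{S:planting}

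In this section we prove Theorem~\ref{T:core}. Only the partition into colour classes matters, so we may assume that $\sigma$ takes finitely many values. We write $\I$ for mutual information, and use the basic properties of information and relative entropy found in \cite[Chapter~2]{CT}.

For a set of pairs $A$, let $\overline A$ be the set of pairs joined by a path in $A$. Let $\rk(A)$ be the number of edges of a spanning forest of $A$. Note that $A\subseteq M(\sigma)$ implies $\overline A\subseteq M(\sigma)$.

Suppose that a random set $A\subseteq M(\sigma)$ is determined by a random variable $Z$. Given $Z$, the law of $\sigma$ is supported on an event whose unconditional probability is $\nu(A)$. Hence
\begin{equation}\label{eq:info}
\E\log\frac1{\nu(A)}\le\I(\sigma;Z).
\end{equation}
By \eqref{eq:spread} and Jensen's inequality, it follows that
\begin{equation}\label{eq:channel}
\E w(A)\le\I(\sigma;Z)+\sqrt{N\E w(A)},\qquad\text{and so}\qquad \E w(A)\le2\,\I(\sigma;Z)+N .
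\end{equation}

\subsection{The coupling}

Let $\G$ and $\sigma$ be independent, and put $\G^*:=\G\setminus M(\sigma)$. Until Section~\ref{S:thinning}, the set $U\subseteq[n]$ is fixed. Let $Y:=\G^*[U]$. Given $(\G,\sigma)$, draw $\sigma'$ from the conditional law of $\sigma$ given $Y$. Then $(\sigma,\sigma')$ is an exchangeable pair. Put
\[
M:=M(\sigma)\cap\tbinom U2,\qquad M':=M(\sigma')\cap\tbinom U2,\qquad H:=\G\cap M'.
\]
Since $M'$ is disjoint from $Y=\G[U]\setminus M$, we have $H=\G\cap M\cap M'$. Given $\sigma$, the graph $\G\cap M$ is independent of $(Y,\sigma')$. Therefore, given $(\sigma,\sigma')$, the graph $H$ contains each $e\in M\cap M'$ independently with probability $p_e$. In particular, $(\sigma,\sigma',H)$ and $(\sigma',\sigma,H)$ have the same law.

Let $F$ be a spanning forest of $H$, chosen by a fixed rule. Define
\[
Q=Q(U):=\E w(M\cap M'),\qquad R=R(U):=\I(\sigma;F)=\I(\sigma';F),
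\]
and let $K=K(U)\ge0$ be the relative entropy of the law of $Y$ with respect to the law of $\G[U]$. Using $p_e\le q_e$, the identity $\nu(H)=\nu(F)$ and \eqref{eq:info}, we get
\begin{equation}\label{eq:goal}
\E|H|\le Q\qquad\text{and}\qquad\E\log\frac1{\nu(H)}\le R .
\end{equation}

\begin{lemma}\label{L:pair}
We have $\I(\sigma;\sigma')\le Q-K$.
\end{lemma}

\begin{proof}
For $A\subseteq\binom U2$, let $f_A$ be the probability mass function of $\G[U]\setminus A$. Then $f_A(y)=e^{w(A)}f_\emptyset(y)$ if $y\cap A=\emptyset$, and $f_A(y)=0$ otherwise. Consequently,
\[
f_Mf_{M'}=e^{w(M\cap M')}f_\emptyset\, f_{M\cup M'} .
\]
Let $\mu$ and $f^*$ be the mass functions of $\sigma$ and $Y$. The triple $(\sigma,\sigma',Y)$ has mass function
\[
\mu(\sigma)\mu(\sigma')\frac{f_M(y)f_{M'}(y)}{f^*(y)}
=\mu(\sigma)\mu(\sigma')f_{M\cup M'}(y)\cdot e^{w(M\cap M')}\frac{f_\emptyset(y)}{f^*(y)} .
\]
Its relative entropy with respect to the probability distribution $\mu(\sigma)\mu(\sigma')f_{M\cup M'}(y)$ is therefore $Q-K$. Forgetting $y$ cannot increase relative entropy, and it leaves $\I(\sigma;\sigma')$.
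\end{proof}

\subsection{Encoding the overlap}

\begin{lemma}\label{L:code}
We have $\I(\sigma';F\mid\sigma)\le 2n\log\frac{R+N}{n}+11n$.
\end{lemma}

\begin{proof}
Put $S:=R+N\ge n$. Given $(\sigma,\sigma',F)$, let $F_1,F_2,\dots$ be independent samples from the conditional law of $F$ given $\sigma$. For $j\ge0$ let
\[
A_j:=F_1\cup\dots\cup F_{2^j-1},\qquad E_j:=\overline{A_j\cup F},
\]
where $A_0=\emptyset$. The set $E_j$ lies in $M(\sigma)$ and is determined by $2^j$ forests, which are independent and identically distributed given $\sigma$. Their joint mutual information with $\sigma$ is at most $2^jR$. Thus \eqref{eq:channel} gives
\begin{equation}\label{eq:Ej}
\E w(E_j)\le2^{j+1}S .
\end{equation}

Fix an order of all pairs. Let $B_j$ consist of the edges $e\in F$ whose ends are not connected by $A_j$ together with the edges of $F$ preceding $e$. Then
\[
F=B_0\supseteq B_1\supseteq\cdots,\qquad E_j=\overline{A_j\cup B_j},\qquad|B_j|=\rk(A_j\cup F)-\rk(A_j).
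\]
Remove one of the $2^j$ forests from the list and consider the drop in the rank of the union. By submodularity, these $2^j$ drops add up to at most the rank of the union, which is less than $n$. By symmetry,
\begin{equation}\label{eq:Bj}
\E|B_j|\le2^{-j}n .
\end{equation}

Now fix $\ell\ge1$, and redefine $B_{\ell+1}:=\emptyset$ and $E_{\ell+1}:=\binom{[n]}2$. The sets $T_j:=B_j\setminus B_{j+1}$ with $0\le j\le\ell$ partition $F$. We have $T_j\subseteq E_{j+1}$, and $E_{j+1}$ is determined by $T_{j+1},\dots,T_\ell$ and the samples $F_i$. Regard the samples as fixed and all these sets as functions of the forest $F$. With $\lambda_j:=4^{-j}n/S\le1$, define
\[
g(F):=\prod_{j=0}^{\ell}\Bigl(e^{-\lambda_jw(E_{j+1})}\prod_{e\in T_j}\lambda_jp_e\Bigr).
\]
For every set of pairs $E$ and every $\lambda>0$ we have $\sum_{T\subseteq E}\prod_{e\in T}\lambda p_e\le e^{\lambda w(E)}$. Summing over $T_0$, then over $T_1$, and so on, we find that the sum of $g$ over all forests is at most $1$.

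Given $\sigma$, the forest $F$ is independent of the samples $F_i$. Gibbs' inequality therefore gives $\E\log\Pr(F\mid\sigma)\ge\E\log g(F)$. Also $\Pr(F\mid\sigma,\sigma')\le\prod_{e\in F}p_e$, because $F\subseteq H$. Using \eqref{eq:Ej} and \eqref{eq:Bj}, we obtain
\begin{align*}
\I(\sigma';F\mid\sigma)&\le\E\log\frac{\prod_{e\in F}p_e}{g(F)}
=\sum_{j=0}^{\ell}\Bigl(\E|T_j|\log\frac1{\lambda_j}+\lambda_j\E w(E_{j+1})\Bigr)\\
&\le\sum_{j\ge0}\frac n{2^j}\Bigl(\log\frac Sn+j\log4+4\Bigr)+\lambda_\ell\, w\Bigl(\tbinom{[n]}2\Bigr).
\end{align*}
The last term vanishes as $\ell\to\infty$, and $2\log4+8<11$.
\end{proof}

\begin{lemma}\label{L:KQ}
We have $R+N\le172(Q+N)$ and $K\le173\sqrt{N(Q+N)}$.
\end{lemma}

\begin{proof}
Again let $S=R+N$. Since $\log x\le\sqrt x$ and $n\le N\le S$, the bound in Lemma~\ref{L:code} is at most $13\sqrt{NS}$. By the chain rule and Lemma~\ref{L:pair},
\begin{equation}\label{eq:RK}
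R=\I(\sigma';F)\le\I(\sigma';\sigma)+\I(\sigma';F\mid\sigma)\le Q-K+13\sqrt{NS}.
\end{equation}
As $K\ge0$ and $13\sqrt{NS}\le S/2+85N$, the first claim follows.

Next, condition on $(\sigma,\sigma')$. For $e\in M\cap M'$, let $\alpha_e$ be the probability that the ends of $e$ are not connected in $H\setminus\{e\}$. Then $e\notin\overline F$ with probability $(1-p_e)\alpha_e$, and $e$ is a bridge of $H$ with probability $p_e\alpha_e$. Since $q_e(1-p_e)\le p_e$ and $H$ has fewer than $n$ bridges, we get $Q\le\E w(\overline F)+n$. As $\overline F\subseteq M\cap M'$, inequality \eqref{eq:channel} now gives
\[
Q-R\le\sqrt{NQ}+n\le2\sqrt{N(Q+N)} .
\]
Substituting this and the first claim into \eqref{eq:RK} proves the second claim.
\end{proof}

\subsection{Thinning the vertex set}\label{S:thinning}

Give the vertices independent uniform labels $\xi_v\in[0,1]$, independent of $(\G,\sigma)$. Let $U_x:=\{v:\xi_v\le x\}$. Write $Q_x$, $R_x$ and $K_x$ for the averages of $Q(U_x)$, $R(U_x)$ and $K(U_x)$ over the labels.

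\begin{lemma}\label{L:thin}
If $0<\delta\le x\le1$, then $Q_{x-\delta}\le2c^{-3}\delta^{-2}K_x$.
\end{lemma}

\begin{proof}
For a pair $e\subseteq U$, let
\[
\pi_e(U):=\Pr\bigl(e\in M(\sigma)\bigm|\G^*[U]\bigr),\qquad
\tilde\pi_e(U):=\Pr\bigl(e\in M(\sigma)\bigm|\G^*[U]\setminus\{e\}\bigr).
\]
Then $Q(U)=\sum_{e\subseteq U}q_e\E[\pi_e(U)^2]$. By Bayes' formula, $\pi_e$ is zero if $e\in\G^*$, and equals $\tilde\pi_e/(1-p_e+p_e\tilde\pi_e)$ otherwise. In both cases $\pi_e\le\tilde\pi_e/c$. Therefore
\begin{equation}\label{eq:Qa}
Q_{x-\delta}\le c^{-3}\sum_ep_ea_e,\qquad\text{where }a_e:=\E\bigl[\tilde\pi_e(U_{x-\delta}\cup e)^2\bigr].
\end{equation}
Here the sum is over all pairs, and the set $U_{x-\delta}\cup e$ does not depend on the labels of the ends of $e$.

Now fix the labels. Order the pairs inside $U_x$ by the larger label of their ends, breaking ties by the smaller label. Let $r_e$ be the conditional probability that $e\in M(\sigma)$, given which of the earlier pairs belong to $\G^*$. Under this conditioning, $e\in\G^*$ with probability $p_e(1-r_e)$. For $a\le b$, the relative entropy of the Bernoulli law with mean $a$ with respect to that with mean $b$ is
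\[
\int_a^b\frac{s-a}{s(1-s)}\,ds\ge\frac{(b-a)^2}{2b}.
\]
Hence the chain rule gives $K(U_x)\ge\frac12\sum_{e\subseteq U_x}p_e\E[r_e^2]$.

With probability $\delta^2$, both ends of a given pair $e$ have labels in $(x-\delta,x]$. In that case all other pairs inside $U_{x-\delta}\cup e$ precede $e$. So $\tilde\pi_e(U_{x-\delta}\cup e)$ is a conditional expectation of $r_e$, and its second moment is at most that of $r_e$. Averaging over the labels, we get $K_x\ge\frac12\delta^2\sum_ep_ea_e$. Together with \eqref{eq:Qa}, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{T:core}}

Let $u(x):=Q_x+N$. Lemma~\ref{L:KQ} and Jensen's inequality give $K_x\le173\sqrt{Nu(x)}$. By Lemma~\ref{L:thin},
\[
u(x-\delta)\le B\delta^{-2}\sqrt{Nu(x)},\qquad\text{where }B:=347c^{-3}.
\]
The function $u$ is bounded, so $Z:=\sup_{0<\delta\le1}\delta^4u(1-\delta)$ is finite. Applying the last inequality at $x=1-\delta/2$ with step $\delta/2$, we find that
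\[
\delta^4u(1-\delta)\le16B\sqrt{N(\delta/2)^4u(1-\delta/2)}\le16B\sqrt{NZ}.
\]
Hence $Z\le256B^2N$. By Lemma~\ref{L:KQ}, both $Q_{1-\delta}$ and $R_{1-\delta}$ are at most $C_0\delta^{-4}N$, where $C_0:=172\cdot256B^2$.

Finally, take $U=U_{1-\delta}$ and construct $\sigma'$ as above. Then $\sigma'$ has the same law as $\sigma$. By \eqref{eq:goal}, the triple $(\G,\sigma',U)$ is the required coupling.\qed

\section{From spread colourings to the chromatic number}\label{S:chromatic}

\subsection{Preliminary estimates}

\begin{lemma}\label{L:spread}
There is an $N$-spread random colouring of $[n]$ with $\chi_t^*$ colours, where $N=9c^{-2}(t+1)n$.
\end{lemma}

\begin{proof}
Take $\sigma$ satisfying \eqref{eq:dual}, and let $b:=(t+1)n$. It suffices to consider $F$ with $w:=w(F)\ge b$. For $z:=\sqrt{b/w}\le1$, Markov's inequality gives
\[
\Pr(|\G\cap F|\le b)\le z^{-b}\prod_{e\in F}(1-p_e+zp_e)\le\exp\Bigl(\frac bz-w+\frac{zw}c\Bigr).
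\]
Since $b/z=zw=\sqrt{bw}\ge\log2$, we get $\nu(F)\le\exp(-w+3c^{-1}\sqrt{bw})$.
\end{proof}

The next lemma is a routine estimate, used to colour leftover vertices.

\begin{lemma}\label{L:left}
There is $C_1=C_1(c)\ge1$ such that, if $d\to\infty$, then whp every $S\subseteq[n]$ satisfies
\[
\chi(\G[S])\le C_1\Bigl(\frac{|S|}n+\frac1{\log d}\Bigr)\Lambda .
\]
\end{lemma}

\begin{proof}
Let $\gamma:=c/2$. We claim that whp, for every $s$, each set of $s$ vertices spans at most $(1+\gamma)ps^2/2+s\sqrt d$ edges. If $s\ge n/d$, there are at most $(ed)^s$ such sets. Each fails with probability at most $(1+\gamma)^{-s\sqrt d}$, by the exponential Markov inequality with base $1+\gamma$. If $s<n/d$, there are at most $(n/s)^{2s}$ sets. For large $d$, each fails with probability at most
\[
\Bigl(\frac{es\sqrt d}{2n}\Bigr)^{s\sqrt d}\le\Bigl(\frac sn\Bigr)^{s\sqrt d/4}.
\]
The union bound proves the claim.

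So every set of size $s\ge1$ induces a graph with a vertex of degree at most $(1+\gamma)ps+2\sqrt d$. If $s\ge nd^{-1/4}$, deleting this vertex and its neighbours leaves at least $(1-(1+c)p)s\ge e^{-2p/c^2}s$ vertices. Iterating, we see that every set of size at least $n/\log^2d$ contains an independent set of size at least $c^2\log d/(10p)$. Remove such sets from $S$ as long as possible. This uses at most $10c^{-2}|S|\Lambda/n$ colours. The remaining graph has degeneracy at most $2d/\log^2d+2\sqrt d$, and we colour it greedily.
\end{proof}

\subsection{Proof of Theorems~\ref{T:main} and~\ref{T:general}}\label{S:general}

We use a standard concentration device, see~\cite{Luc2}. Let $X=X_{k,b}$ be the least number of vertices whose removal from $\G$ leaves a graph that has a $k$-colouring with at most $b$ monochromatic edges. Changing the edges at one vertex changes $X$ by at most $1$. The bounded differences inequality, applied to both tails, yields
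\begin{equation}\label{eq:conc}
\Pr(X\le a)\,\Pr(X\ge a+x)\le e^{-x^2/n}\qquad\text{for all }a,x\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Apply Theorem~\ref{T:core} with $\delta=\eps/8$ to the colouring of Lemma~\ref{L:spread}. Let $k=\chi_t^*$ and $b=4C_0\delta^{-4}N$. By Markov's inequality, with probability at least $\frac12$ we have both $n-|U|\le\eps n/2$ and $|H|\le b$. Thus $\Pr(X_{k,b}\le\eps n/2)\ge\frac12$, and \eqref{eq:conc} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:general}]
The first inequality in (a) follows from Lemma~\ref{L:left} and Theorem~\ref{T:main}, applied with $\eps/(2C_1)$.

For the second, let $k:=\lfloor\chi_t^*-\eps\Lambda\rfloor$, which we may assume to be positive. If $X_{k,tn}<n^{2/3}$ and the conclusion of Lemma~\ref{L:left} holds, then $\chi_t(\G)\le k+o(\Lambda)<\chi_t^*$. So \eqref{eq:easy} gives $\Pr(X_{k,tn}\ge n^{2/3})\ge\frac12-o(1)$. By \eqref{eq:conc}, we conclude that $\Pr(\chi_t(\G)\le k)=\Pr(X_{k,tn}=0)=o(1)$.

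For (b), take $C\ge1$ from (a) with $\eps/2$ in place of $\eps$. Define $t_0:=0$ and $t_{j+1}:=C(t_j+1)$. The sequence $\chi^*_{t_j}$ is non-increasing, and $\chi_0^*\le2C_1\Lambda$ for large $n$ by \eqref{eq:easy} and Lemma~\ref{L:left}. Hence $\chi^*_{t_j}-\chi^*_{t_{j+1}}\le\eps\Lambda/2$ for some $j\le4C_1/\eps$. By (a), the value $t=t_{j+1}$ has the required property.
\end{proof}

\subsection{Proof of Theorem~\ref{T:block} and Corollary~\ref{C:balanced}}\label{S:block}

Both results rest on the following criterion for the existence of proper colourings.

\begin{lemma}\label{L:proper}
Let $d\to\infty$ and $\theta\to0$. Let $\sigma$ be an $O(n)$-spread random partial $k$-colouring which leaves $o(n)$ vertices uncoloured in expectation. If $\nu(F)\le e^n\theta^{|F|}$ for every forest $F$, then whp $\chi(\G)\le k+o(\Lambda)$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{T:core} with $\delta:=(\log\frac1\theta)^{-1/5}\to0$. Then
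\[
\E\rk(H)\cdot\log\frac1\theta\le n+\E\log\frac1{\nu(H)}=O(\delta^{-4}n),
\]
so $\E\rk(H)=O(\delta n)$. Uncolour the vertices outside $U$, and all but one vertex of each component of $H$. The resulting partial colouring is proper, and whp it misses only $o(n)$ vertices. Colour these using Lemma~\ref{L:left}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:block}]
Fix $t\ge0$. By Theorem~\ref{T:general}(a), whp $\chi(\G)\ge\chi_t(\G)\ge\chi_t^*-o(\Lambda)$. For the upper bound, start with the $O(n)$-spread colouring of Lemma~\ref{L:spread}. A \emph{cell} is the intersection of a colour class with a block. A cell in the $i$th block is \emph{heavy} if it has more than $\theta n_i$ vertices. Each block contains fewer than $1/\theta$ heavy cells. We first remove all heavy cells, for a suitable $\theta\to0$.

In case (i), choose $h\to\infty$ so slowly that the blocks with $n_ip_{ii}\le h$ contain $o(n)$ vertices, and uncolour these blocks. Let $\theta:=h^{-1/2}$. A remaining heavy cell of size $a$ has $a>\sqrt h$, so the pairs inside it have weight at least $p_{ii}a^2/4\ge a\sqrt h/4$. There are at most $(1+\sqrt h)^n$ possibilities for the collection of heavy cells. If a collection covers at least $nh^{-1/4}$ vertices, then the set $F$ of pairs inside its cells has $w(F)\ge nh^{1/4}/4$. In that case \eqref{eq:spread} gives $\nu(F)\le\exp(-nh^{1/4}/8)$ for large $n$. By the union bound, the heavy cells cover $o(n)$ vertices in expectation. We uncolour them.

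In case (ii), let $\theta:=(m/\Lambda)^{1/3}$. Uncolour the blocks with $n_i<1/\theta$, which contain at most $m/\theta=o(n)$ vertices. Cut each remaining heavy cell into at most $3/\theta$ pieces of size at most $\theta n_i$, and give each piece a new colour. This adds at most $3m/\theta^2=o(\Lambda)$ colours.

In both cases we now have an $O(n)$-spread partial colouring $\sigma$ with $\chi_t^*+o(\Lambda)$ colours and no heavy cells. Let $\tau$ be a uniformly random permutation preserving each block, independent of $\sigma$. As $w$ is invariant under $\tau$, the colouring $\sigma\circ\tau$ is again $O(n)$-spread.

It remains to check the condition on forests for $\sigma\circ\tau$. Condition on $\sigma$. Suppose for a moment that each vertex is mapped independently to a uniformly random vertex of its block. Then each vertex receives any given colour with probability at most $\theta$. Removing leaves one at a time, we see that all edges of a forest $F$ are monochromatic with probability at most $\theta^{|F|}$. The random map is a permutation with probability $\prod_in_i!/n_i^{n_i}\ge e^{-n}$, and conditionally on this it has the law of $\tau$. Hence $\Pr(F\subseteq M(\sigma\circ\tau))\le e^n\theta^{|F|}$, and Lemma~\ref{L:proper} applies.
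\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:balanced}]
Fix $\eps>0$ and let $k:=\lceil\rho/\log d+\eps\Lambda\rceil$. Since $\rho\le d/c$, we have $\log k=(1+o(1))\log d$ and $\rho/k\le\log d/(1+c\eps)$. By the max-flow min-cut theorem, we can write each $q_{uv}$ as a sum $q_{u\to v}+q_{v\to u}$ of non-negative terms so that $\sum_vq_{u\to v}\le\rho$ for every $u$.

Colour the vertices independently and uniformly with $k$ colours. Let $Z_u$ be the sum of $q_{u\to v}$ over the vertices $v$ with the same colour as $u$. Then $Z_u$ has mean at most $\rho/k$ and variance at most $\rho/(ck)$. By Chebyshev's inequality, $\Pr(Z_u>\log k)=o(1)$ uniformly in $u$. Uncolour all vertices with $Z_u>\log k$.

For the resulting partial colouring, let $\nu(F)>0$, and let $J$ range over the vertex sets of the components of $F$. Write $w_J$ for the total weight of the pairs inside $J$. Then $w_J\le|J|\log k$, and
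\[
\nu(F)e^{w(F)}\le\prod_Jk^{1-|J|}e^{w_J}.
\]
Every factor is at most $k$. Since $w_J\le\binom{|J|}2/c$, a factor is at most $1$ when $|J|\le2c\log k$. So the product is at most $e^{n/(2c)}$, and the colouring is $(n/c)$-spread. Apply Lemma~\ref{L:proper} with $\theta=1/k$, and let $\eps\to0$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:example}}\label{S:example}

Let $\beta:=2^{-\binom L2}$ and $A:=36L^2/\beta$. For $j\to\infty$, take $g:=2^j$ \emph{groups}, each consisting of $Aj$ blocks of size $L$. Then $\log_2n=(1+o(1))j$ and $g=\Theta(n/\log n)$. Pairs joining different blocks of the same group have probability $0$. All other pairs have probability $\frac12$.

Give each group its own $L-1$ colours. Independently in each block, give one colour to a uniformly random pair and the remaining colours to the other $L-2$ vertices. Any $r$ given pairs of probability $\frac12$ are all monochromatic with probability at most $\binom L2^{-r}\le2^{-r}$. By \eqref{eq:dual}, we get $\chi_0^*\le(L-1)g$.

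By the Chernoff bound, whp every group contains at least $\beta Aj/2$ blocks that induce cliques. Also, since $n^{6j}2^{-9j^2}\to0$, whp there is an edge between any two sets of size $3j$ that meet no common group. Assume both properties. Then every independent set has at most $9j$ vertices outside some group, which we call its \emph{home}. Indeed, if it has at least $3j$ vertices in one group, then it has fewer than $3j$ elsewhere. Otherwise it has at most $9j$ vertices in total, since a larger set could be divided along groups into two parts of size at least $3j$.

Consider a proper colouring with at most $Lg$ colours, and choose a home for each colour class. At most $9jLg$ vertices lie outside the home of their class. A group which is home to at most $L-1$ classes contains such a vertex in each of its blocks that induce cliques. So there are at most $18Lg/(\beta A)=g/(2L)$ such groups. Every other group is home to at least $L$ classes. Hence whp
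\[
\chi(\G)\ge\bigl(L-\tfrac12\bigr)g\ge\chi_0^*+\tfrac12g ,
\]
as required.\qed

\end{document}
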